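\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bga}{\boldsymbol{\gamma}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
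\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\title[Rational points and varieties of large dimension]{Rational points on smooth varieties\\ with degree comparable to dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Browning and Heath-Brown proved the Hasse principle for smooth projective varieties whose dimension is exponentially large in the degree. For varieties of Picard rank at least two with $H^1(X,\cO_X)=0$, we show that the degree may be replaced by the ratio of degree to dimension. We obtain the Hasse principle, weak approximation and the Batyrev--Tschinkel asymptotic formula in dimension $n$ and degree up to $(1-o(1))n\log_2 n$. We also answer a question of Browning and Heath-Brown by constructing failures of the Hasse principle of dimension $n$ and degree $2n+1$. For large $n$ no Brauer--Manin obstruction occurs in smaller degree.
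\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

Throughout this paper $X\subseteq\PP^m$ is a smooth, geometrically integral variety over $\QQ$. Building on work of Birch \cite{birch}, Browning and Heath-Brown \cite[Theorem~1.1]{BHB} established the Hasse principle, weak approximation and the Manin--Peyre conjecture for $X$ under the single hypothesis
\begin{equation}\label{eq:BHB}
\dim(X)\ge(\deg(X)-1)2^{\deg(X)}-1.
\end{equation}
This confines the degree to about the logarithm of the dimension, and it forces $X$ to be a complete intersection. Our first result concerns varieties which are not complete intersections, and allows the degree to exceed the dimension.

\begin{theorem}\label{thm:HP}
Suppose that $H^1(X,\cO_X)=0$ and $\Pic(X_{\overline\QQ})\not\cong\ZZ$. Put
\[\lambda=\left\lceil\frac{\deg(X)}{\dim(X)}\right\rceil.\]
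Then the Hasse principle and weak approximation hold for $X$ if
\[\dim(X)\ge\max\{(\lambda-1)2^{\lambda},\,(\lambda+1)(4\lambda+10)\}.\]
\end{theorem}

Nothing is assumed about the equations of $X$, nor that $X$ is Fano or rationally connected. The first term of the maximum is the larger for $\lambda\ge6$. For a Segre product $X=\PP^1\times Z$ one has $\lambda=\deg(Z)$, and this term is exactly the condition \eqref{eq:BHB} for $Z$. It therefore cannot be lowered without improving \eqref{eq:BHB}. Some condition is needed, since the product of $\PP^{n-2}$ with a quartic del Pezzo surface has degree $2n(n-1)$ and may fail the Hasse principle.

We can also count points. Fix a norm on $\RR^{m+1}$. For $V\subseteq\PP^m$ let $N(V,B)$ be the number of points of $V(\QQ)$ represented by a primitive integer vector of norm at most $B$.

\begin{theorem}\label{thm:count}
In the setting of Theorem \ref{thm:HP}, suppose that $\dim(X)\ge2^{\lambda+8}\lambda^6$. Then there are a morphism $\pi:X\to\PP^1$ and an integer $\tau>0$ such that each smooth fibre $X_t$ is a complete intersection with canonical bundle $\cO(-\tau)$. If $U\subseteq\PP^1$ is the open set over which $\pi$ is smooth, then
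\[N(\pi^{-1}(U),B)=\Big(\sum_{t\in U(\QQ)}c_t+o(1)\Big)B^{\tau},\qquad(B\to\infty),\]
where $c_t$ is Peyre's constant for $X_t$. The series converges, and its sum is positive if $X$ is everywhere locally soluble.
\end{theorem}

This is the formula predicted by Batyrev and Tschinkel \cite{BT}. A simple example is a smooth divisor of bidegree $(a,e)$ in $\PP^1\times\PP^n$, which has degree $en+a$. Theorem \ref{thm:count} permits $a$ to be of order $n\log n$. The circle method for bihomogeneous forms, as in Schindler \cite{schindler}, requires many variables in both factors and a number of variables exponential in $a+e$.

Browning and Heath-Brown \cite[\S1]{BHB} gave failures of the Hasse principle with $\dim(X)=\frac13\deg(X)$, and asked for examples in which the dimension grows faster. The next result supplies them. It also shows that the hypothesis on $H^1(X,\cO_X)$ cannot be removed from Theorem \ref{thm:HP}.

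\begin{theorem}\label{thm:fail}
For every positive integer $n\equiv1\pmod 3$ there is a smooth, geometrically integral variety $X\subseteq\PP^{2n}$ over $\QQ$, of dimension $n$ and degree $2n+1$, which fails the Hasse principle.
\end{theorem}

These varieties map onto Selmer's cubic and inherit its Brauer--Manin obstruction. For such examples the degree $2n+1$ is best possible.

\begin{theorem}\label{thm:sharp}
Suppose that $\dim(X)\ge54$ and $\deg(X)\le2\dim(X)$. Then either $X$ satisfies the Hasse principle and weak approximation, or $X_{\overline\QQ}$ is simply connected and $\Br(\QQ)\to\Br(X)$ is surjective.
\end{theorem}

We should say plainly what is not achieved. Conjecture 1.9 of \cite{BHB} predicts that \eqref{eq:BHB} may be relaxed to $\dim(X)\ge2\deg(X)-1$. This remains open, and we prove nothing new about the Hasse principle for hypersurfaces. For those, Diao and Wurzinger \cite{DW} have recently shown that $2^{\deg(X)+1}-3$ variables suffice, while Hase-Liu \cite{HL} has a quadratic bound over suitable function fields. The theorem of Browning and Heath-Brown is an ingredient in our proofs.

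\begin{notation}
We write $n=\dim(X)$ and $d=\deg(X)$, and $H$ and $K_X$ for the hyperplane and canonical classes. Replacing $\PP^m$ by the span of $X$, we assume that $X$ is non-degenerate, and we put $c=m-n$. We use $|\x|$ for the sup-norm, $\|\alpha\|$ for the distance to the nearest integer, and $\mathrm{e}(\alpha)=\exp(2\pi i\alpha)$.
\end{notation}

\section{Overview of the paper}\label{sec:over}

By the Barth--Larsen theorem \cite[\S3.2]{Laz}, the pair $(\PP^m(\mathbb C),X(\mathbb C))$ is $(n-c+1)$-connected. So $X$ is geometrically simply connected if $c\le n-1$. If $c\le n-2$ then $H_2(X(\mathbb C),\ZZ)\cong\ZZ$ as well. In that case $\Pic(X_{\overline\QQ})=\ZZ H$ and $\Br(X_{\overline\QQ})=0$, whence $\Br(\QQ)\to\Br(X)$ is surjective.

The varieties in Theorems \ref{thm:HP} and \ref{thm:count} therefore satisfy
\begin{equation}\label{eq:hyp}
c\ge n-1,\qquad d\le\lambda n,\qquad n\ge(\lambda+1)(4\lambda+10).
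\end{equation}
This is the only use that we make of the hypothesis on the Picard group. In Section \ref{sec:geom} we prove the following.

\begin{proposition}\label{prop:structure}
If \eqref{eq:hyp} holds, there is a surjective morphism $\pi:X\to Y$ over $\QQ$, with geometrically connected fibres, where $Y$ is a smooth projective curve. Its smooth fibres are complete intersections of degree $e\le\lambda$, with canonical bundle $\cO(-\tau)$ for a fixed integer $\tau>0$.
\end{proposition}

The use of lines and secant varieties there follows ideas of Beltrametti, Sommese and Wi\'sniewski \cite{BSW} and of Ionescu and Russo \cite{IR}. Theorems \ref{thm:HP} and \ref{thm:sharp} are deduced in Section \ref{sec:WA} by the fibration method.

For Theorem \ref{thm:count} we must sum over the fibres. The fibre above a point of height $T$ has a lattice with covolume roughly $T^{n}$ or more, but its equations may have coefficients larger still. An estimate losing an unspecified power of the coefficients is thus of no use. In Section \ref{sec:ES} we prove an upper bound of the correct order for forms of differing degrees, in which the exponent of the coefficients is $O_\lambda(1/n)$. In Section \ref{sec:eq} we show that the coefficients can be taken to be $T^{O_\lambda(n)}$. The two facts are combined in Section \ref{sec:count}. Section \ref{sec:fail}, which is independent of the rest, contains the proof of Theorem \ref{thm:fail}.

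\section{Geometric considerations}\label{sec:geom}

In this section we assume \eqref{eq:hyp}, and work over $\overline\QQ$ unless we say otherwise.

\begin{lemma}\label{lem:lines}
The variety $X$ is covered by an irreducible proper family of lines $\ell$ with $-K_X\cdot\ell=n+1-k$, where $0\le k\le2\lambda+5$.
\end{lemma}

\begin{proof}
Let $\Gamma\subseteq\PP^{c+1}$ be a general curve section of $X$, of genus $g$. Write $d-1=\mu c+\epsilon$ with $0\le\epsilon<c$. Then $\mu\le\lambda$ by \eqref{eq:hyp}, and Castelnuovo's bound gives
\[2g\le\mu(d-1-c+\epsilon)\le\lambda d.\]
The divisor $L=K_X+(n+2)H$ is ample by the cone theorem. Adjunction yields
\[-K_X\cdot\Gamma>(n-1-\lambda)d,\qquad L\cdot\Gamma<(\lambda+3)d.\]
By the Miyaoka--Mori theorem \cite[II.5.8]{Kol}, each point $x\in\Gamma$ lies on a rational curve $C$ with
\[L\cdot C\le2n\frac{L\cdot\Gamma}{-K_X\cdot\Gamma}<\frac{2n(\lambda+3)}{n-1-\lambda}\le2\lambda+7.\]
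Choose $C$ through $x$ with $L\cdot C$ minimal. Then $-K_X\cdot C\le n+1$, since otherwise bend and break would split $C$ while keeping $x$ on one component. Hence
\[(n+2)H\cdot C=L\cdot C-K_X\cdot C\le n+2\lambda+7<2(n+2).\]
So $C$ is a line, and $-K_X\cdot C=n+2-L\cdot C\ge n-2\lambda-4$. Such lines cover a dense subset of $X$. One of the finitely many components of the scheme of lines is therefore as required.
\end{proof}

Put $\tau=n+1-k$ and note that $n\ge4k$. If a line $\ell'\subset X$ passes through $x$ and $-K_X\cdot\ell'\ge\tau$, then its deformations through $x$ have dimension at least $\tau-2$. Hence
\begin{equation}\label{eq:cone}
\text{$\ell'$ lies on an irreducible cone in $X$ with vertex $x$ and dimension $\ge n-k$.}
\end{equation}
Every curve on this cone is numerically proportional to $\ell'$, by \cite[II.4.21]{Kol}.

\begin{lemma}\label{lem:ray}
The class of $\ell$ spans an extremal ray, whose contraction $\pi:X\to Y$ is defined over $\QQ$. Moreover $y:=\dim(Y)\le k$.
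\end{lemma}

\begin{proof}
Let $\ell'$ be any line with $-K_X\cdot\ell'\ge\tau$, and let $x\in\ell'$. A line of our covering family passes through $x$. The two cones given by \eqref{eq:cone} meet at $x$, in a set of dimension at least $n-2k\ge1$. Thus $\ell'$ is numerically equivalent to $\ell$. In particular the class of $\ell$ is Galois invariant.

Since $(K_X+\tau H)\cdot\ell=0$, the cone theorem provides an extremal ray on which $K_X+\tau H$ is non-positive. It is spanned by a rational curve $C$ with
\[\tau H\cdot C\le-K_X\cdot C\le n+1<2\tau.\]
So $C$ is a line of the kind just considered, and the ray is spanned by $\ell$. The sum of the Galois conjugates of a semiample supporting divisor defines the contraction over $\QQ$. Every fibre has dimension at least $n-k$, by \eqref{eq:cone}.
\end{proof}

By the contraction theorem $K_X+\tau H$ is the pull-back of a divisor on $Y$. Let $F$ be a general fibre. It is smooth and connected, with trivial normal bundle in $X$, and $K_F=-\tau H$. Let $f=n-y$ be its dimension, $e$ its degree, and $W\cong\PP^{f+r}$ its linear span.

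\begin{lemma}\label{lem:codim}
We have $r\le2(k-y)$.
\end{lemma}

\begin{proof}
Put $u=k-y$, so that $\tau=f+1-u$ and $f\ge4u$. For lines in $F$ the cones \eqref{eq:cone} lie in $F$ and have dimension at least $f-u$. Repeating the previous proof on $F$, we see that all its extremal rays are spanned by lines and that all its lines are numerically equivalent. So $F$ is a Fano variety with Picard group $\ZZ H$, covered by lines, of index $\tau>2f/3$. On such a variety two general points $x,x'$ are joined by a chain of at most two lines, by Hwang and Kebekus \cite[Theorem~3.14]{HK}.

There are therefore cones with vertices $x$ and $x'$ which meet in a set of dimension at least $f-2u$. They lie in the embedded tangent spaces of $F$ at $x$ and $x'$ respectively. By Terracini's lemma the secant variety of $F$ has dimension at most $f+2u\le3f/2$. Zak's theorem \cite[Chapter~II]{Zak} says that the secant variety of a smooth $f$-fold either fills its span or has dimension at least $3f/2+1$. Hence $f+r\le f+2u$.
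\end{proof}

If $y=0$ then $c=r\le2k<n-1$, contrary to \eqref{eq:hyp}. So $y\ge1$, and $b:=y+r$ satisfies $b\le2k-1$. The next inequality controls both the base and the fibre.

\begin{lemma}\label{lem:degree}
We have $d\ge e\binom{n-b}{y}$.
\end{lemma}

\begin{proof}
We claim that the schemes $X\cap W$ and $F$ agree outside a set of dimension less than $b$. Any other fibre of $\pi$ meets $W$ in a closed set disjoint from $F$, which must have dimension less than $r$. So $(X\cap W)\setminus F$ has dimension less than $y+r$.

At a point of $F$ the two schemes agree unless the composite
\[\cO_F^{\oplus y}\cong N_{F/X}\longrightarrow N_{F/\PP^m}\longrightarrow N_{W/\PP^m}|_F\]
fails to be injective there. For $v\in\PP^{y-1}$ let $Z_v\subseteq F$ be the closed set where $v$ is in the kernel. Then $v$ gives a nowhere vanishing section of $N_{F/W}$ on $Z_v$. The self-intersection formula gives $c_r(N_{F/W})=eH^r$, and so $\dim(Z_v)<r$. The union of the $Z_v$ has dimension less than $y+r$, which proves the claim.

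Now intersect $X$ and $F$ with a general linear space of codimension $b$. We obtain smooth varieties $F'\subset X'$, where $F'$ has trivial normal bundle of rank $y$ and is cut out in $X'$, as a scheme, by linear forms. Blow up $F'$, with exceptional divisor $\mathcal E\cong F'\times\PP^{y-1}$. Then $H-\mathcal E$ is base point free. For $i\ge1$ the number $H^{n-b-i}(-\mathcal E)^i$ is $-e$ if $i=y$, and zero otherwise. Thus
\[0\le(H-\mathcal E)^{n-b}=d-e\binom{n-b}{y}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:structure}]
We have $n-b\ge n/2\ge2y$. If $y\ge2$, Lemma \ref{lem:degree} would give $d\ge n(n-2)/8>\lambda n$. So $Y$ is a normal curve. Since $b\le4\lambda+9$, the same lemma shows that
\[e\le\frac{\lambda n}{n-b}<\lambda+1.\]
Every smooth fibre has degree $e$ and canonical bundle $\cO(-\tau)$. Finally, a smooth connected variety of degree $e$ and dimension exceeding $e(2e-3)$ is a complete intersection. This follows from Bertram, Ein and Lazarsfeld \cite[Corollary~3]{BEL}, as explained in \cite[\S1]{BHB}.
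\end{proof}

If a smooth fibre is defined in its span by $R$ forms of degrees $d_1,\dots,d_R\ge2$, then
\begin{equation}\label{eq:degs}
2R\le d_1+\dots+d_R\le e\le\lambda.
\end{equation}

\section{The Hasse principle and weak approximation}\label{sec:WA}

\begin{proof}[Proof of Theorem \ref{thm:HP}]
Take $\pi:X\to Y$ from Proposition \ref{prop:structure}. The curve $Y$ has genus zero, because $H^1(X,\cO_X)=0$. We may assume that $X$ has a point $x_v$ over each completion $\QQ_v$. Then so does $Y$, whence $Y\cong\PP^1$.

Let $t\in U(\QQ)$. By \eqref{eq:degs} the fibre $X_t$ is defined in its span by rational forms with $\sum d_i^2\le\lambda^2<n$, in at least $n$ variables. The Ax--Kochen theorem \cite{AK} gives a number $p_0$, depending only on $\lambda$, such that $X_t(\QQ_p)\ne\emptyset$ for all $p>p_0$.

Let $S$ be a finite set of places containing $\infty$ and the primes up to $p_0$. After a small perturbation we have $\pi(x_v)\in U$ for $v\in S$. Choose $t\in U(\QQ)$ close to $\pi(x_v)$ for each $v\in S$. By the implicit function theorem $X_t$ has a $\QQ_v$-point close to $x_v$ for these $v$, and so it is everywhere locally soluble. As $\dim(X_t)=n-1\ge(e-1)2^e-1$, the fibre satisfies \eqref{eq:BHB}. It therefore has a rational point close to $x_v$ for all $v\in S$.
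\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If $c\le n-2$, the second alternative holds by Section \ref{sec:over}. Otherwise we have \eqref{eq:hyp} with $\lambda=2$, and by the preceding proof it suffices to show that $H^1(X,\cO_X)=0$. For $c=n-1$ this follows from the Barth--Larsen theorem. For $c\ge n$ we have $d\le m$, and Ionescu \cite{Ion} has shown that every smooth non-degenerate variety of degree at most $m$ in $\PP^m$ is simply connected.
\end{proof}

We record that $Y\cong\PP^1$ whenever \eqref{eq:hyp} holds and $H^1(X,\cO_X)=0$ and $X$ is everywhere locally soluble. Without local solubility $Y$ is merely a conic. If it has no rational point then neither does $X$. In that case $\PP^1$ is to be read as this conic in Theorem \ref{thm:count}, and both the counting function and the series vanish.

\section{Exponential sums}\label{sec:ES}

Here we consider forms $G_{i,j}\in\ZZ[x_1,\dots,x_s]$ of degree $j$, for $2\le j\le D$ and $1\le i\le r_j$, where $r_D\ge1$. Put
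\[R=\sum_jr_j,\qquad\cD=\sum_jjr_j,\qquad\theta=\frac{2^{D+1}(\cD+1)}{s}.\]
In this section implied constants depend only on $s$ and the $r_j$.

Call the system \emph{regular} over a field if, for each $j$ with $r_j\ge1$, the affine variety on which $\nabla G_{1,j},\dots,\nabla G_{r_j,j}$ are linearly dependent has dimension at most $s/2$. For $P\ge1$ and $\bxi\in\RR^s$, let $\mathcal N(P,\bxi)$ be the number of common integer zeros in the cube $P(\bxi+[0,1)^s)$.

\begin{proposition}\label{prop:uniform}
Suppose that $\theta\cD\le1/(16R+32)$. Let the system be regular over $\QQ$, and over $\FF_p$ for all primes $p$ not dividing the non-zero integer $\Delta$. Let $A\ge2$ be an upper bound for $|\bxi|^D$ and for the moduli of the coefficients. Then
\[\mathcal N(P,\bxi)\ll\big(A^{96R^2\theta}+\log|2\Delta|\big)^{2\cD}P^{s-\cD}.\]
\end{proposition}

We first give a bound which ignores the coefficients but loses a small power of $P$. We then show that $P^{\cD-s}\mathcal N(P,\bxi)$ hardly changes once $P$ exceeds a fixed power of $A$.

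Let $\Gamma_{i,j}(\x_1,\dots,\x_j)$ be the $j$-fold difference of $G_{i,j}$, which is an integral multilinear form. Let $\widehat S_j$ be the variety of $(\x_1,\dots,\x_{j-1})$ at which the $r_j$ linear forms $\Gamma_{i,j}(\x_1,\dots,\x_{j-1},\cdot)$ are dependent. This is a cone. In characteristic $0$ or $p>D$, its intersection with the diagonal is the variety in the definition of regularity. So for a regular system $\widehat S_j$ has codimension at least $s/2$. Its degree is $O(1)$.

\subsection*{A bound independent of the coefficients}
We detect the equations by congruences to powers of one prime. The differencing is in the spirit of the $q$-analogue of van der Corput's method; compare \cite{DW}.

\begin{lemma}\label{lem:prime}
Suppose that the system is regular over $\FF_p$, where $p>D$ and $p\ge P^\theta$. Then $\mathcal N(P,\bxi)\ll p^{2\cD}P^{s-\cD}$ for every $\bxi$.
\end{lemma}

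\begin{proof}
Let $p^h\le P<p^{h+1}$. The result is trivial for $h\le1$, so let $h\ge2$. It suffices to show that the proportion of zeros in any integer cube of side $p^h$ is $O(p^{2\cD}P^{-\cD})$.

Consider the random vector
\[\x=\x_0+\z_0+\z_1+\dots+\z_D.\]
Here $\x_0\in\ZZ^s$ is fixed and the $\z_l$ are independent integer vectors, with $\z_0$ uniform on $[0,(D+1)p^h)^s$ and the others uniform on $[0,p^h)^s$. Each point of $\x_0+[Dp^h,(D+1)p^h)^s$ has probability $((D+1)p^h)^{-s}$. With $q_j=p^{j(h-1)}$, the proportion of zeros in this cube is therefore
\begin{equation}\label{eq:prob}
\ll\Pr\big(q_j\mid G_{i,j}(\x)\text{ for all $i,j$}\big)
\le p^{-(h-1)\cD}+\max_{\ba\ne\mathbf0}|T(\ba)|,
\end{equation}
where $a_{i,j}$ runs modulo $q_j$ and
\[T(\ba)=\EE\,\mathrm{e}\Big(\sum_{i,j}\frac{a_{i,j}G_{i,j}(\x)}{q_j}\Big).\]

Given $\ba\ne\mathbf0$, let $j$ be the largest degree with some $a_{i,j}\ne0$. Write $a_{i,j}/q_j=b_i/p^u$, where $1\le u\le j(h-1)$ and $p$ does not divide every $b_i$. Choose integers $0\le u_l\le h-1$ with $u_1+\dots+u_j=u-1$. Let $\y_l\in[0,p)^s$ be the coefficient of $p^{u_l}$ in the base $p$ expansion of $\z_l$, and condition on all the remaining data. Applying Cauchy's inequality once for each $\y_l$ removes the forms of lower degree and gives
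\[|T(\ba)|^{2^j}\le\EE\,\mathrm{e}\Big(\frac1p\sum_ib_i\Gamma_{i,j}(\y_1-\y_1',\dots,\y_j-\y_j')\Big).\]
The differences $\y_l-\y_l'$ are independent and uniform modulo $p$. Averaging over the last of them bounds the right side by the density of $\widehat S_j(\FF_p)$, which is $O(p^{-s/2})$. Thus $T(\ba)\ll p^{-s/2^{D+1}}\le P^{-\cD}$, and the lemma follows from \eqref{eq:prob}.
\end{proof}

\subsection*{Comparison of two scales}
We need \cite[Lemma~4.1]{BHB}, which we restate with $T=P/(q\phi K)$ in place of the parameter $K$. Let $f$ be a real polynomial of degree at most $j$, with $j$-fold difference $\Gamma$. Let $g=q^{-1}g_1+g_2$, where $g_1$ is an integral polynomial and the partial derivatives of $g_2$ of each order $i$ are $O_i(\phi P^{-i})$ on $[-P,P]^s$, for some $\phi\ge1$. If $1\le T\le P/(q\phi)$, then for any box in $[-P,P]^s$ we have
\begin{equation}\label{eq:weyl}
\Big|P^{-s}\sum_{\x}\mathrm{e}(f(\x)+g(\x))\Big|^{2^{j-1}}\ll T^{-(j-1)s}(\log P)^s\cM.
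\end{equation}
Here $\cM$ counts integer vectors $|\x_1|,\dots,|\x_{j-1}|<T$ such that
\[\|q\Gamma(\x_1,\dots,\x_{j-1},\mathbf e_l)\|\le q\phi T^{j-1}P^{-j}\]
for every standard basis vector $\mathbf e_l$. The implied constant does not depend on the coefficients of $f$ or $g_1$.

Assume now the hypotheses of Proposition \ref{prop:uniform}. Put $\nu(P)=P^{\cD-s}\mathcal N(P,\bxi)$ and
\[S(\bal)=\sum_{\x\in\ZZ^s\cap P(\bxi+[0,1)^s)}\mathrm{e}\Big(\sum_{i,j}\alpha_{i,j}G_{i,j}(\x)\Big).\]

\begin{lemma}\label{lem:scale}
There are a constant $1\le C\ll1$ and quantities $\Sigma(Q)$, independent of $P$, such that
\[\nu(P)=\Sigma(Q)+O(Q^{2R+4}P^{-1})\]
whenever $CA^{2R}P^{\theta\cD}\le Q\le P^{1/3}$.
\end{lemma}

\begin{proof}
Let $\mathfrak M$ be the union of the boxes $|\alpha_{i,j}-a_{i,j}/q|\le QP^{-j}$ modulo $1$, over $q\le Q$ and $\ba$ modulo $q$ with $\gcd(q,\ba)=1$. They are disjoint, with total measure $O(Q^{2R+1}P^{-\cD})$.

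We claim that $S(\bal)\ll P^{s-\cD-1}$ outside $\mathfrak M$. To see this we run the iteration of \cite[\S6]{BHB}, keeping track of $A$. Suppose that $r_j\ge1$, and that we have $1\le q\le Q_0\le Q$ with
\[\|q\alpha_{i,j'}\|\le Q_0P^{-j'}\quad\text{for all $j'>j$ and all $i$.}\]
For $j=D$ we take $q=Q_0=1$. Translate the cube into $[-P,P]^s$ by an integer vector. Let $f$ consist of the terms coming from forms of degree at most $j$, and let $g$ be the rest. Since $|\bxi|^D\le A$, we may take $\phi=A^2Q_0/q$. The choice $T=P^\theta$ is allowed in \eqref{eq:weyl}, because $A^2Q_0T\le Q^3\le P$.

If every tuple counted by $\cM$ lies on $\widehat S_j$, then $\cM\ll T^{(j-1)s-s/2}$. In this case
\[S(\bal)\ll P^sT^{-s/2^D}(\log P)^s\ll P^{s-\cD-1}.\]
Otherwise there is a nonsingular $r_j\times r_j$ integer matrix $(w_{il})$, with entries $O(AT^{j-1})$, such that
\[\Big\|q\sum_i\alpha_{i,j}w_{il}\Big\|\le A^2Q_0T^{j-1}P^{-j},\qquad(1\le l\le r_j).\]
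Multiply by the adjugate matrix and replace $q$ by $q|\det(w_{il})|$. Our hypothesis then holds for all $j'\ge j$, with $Q_0$ multiplied by $O(A^{2r_j}T^{jr_j})$. Throughout the process we have $Q_0\ll A^{2R}T^{\cD}$, so that $Q_0\le Q$ if $C$ is large enough. If the second case occurs in every degree then $\bal\in\mathfrak M$. This proves the claim.

On $\mathfrak M$ write $\alpha_{i,j}=a_{i,j}/q+\gamma_{i,j}P^{-j}$, and define
\[S_{\ba,q}=\frac1{q^{s}}\sum_{\x\bmod q}\mathrm{e}\Big(\frac1q\sum_{i,j}a_{i,j}G_{i,j}(\x)\Big),\qquad
J(\bga)=\int_{\bxi+[0,1)^s}\mathrm{e}\Big(\sum_{i,j}\gamma_{i,j}G_{i,j}(\x)\Big)\mathrm d\x.\]
The phase of the integral has gradient $O(A^2Q)$. Splitting $S(\bal)$ into residue classes modulo $q$ gives
\[S(\bal)=P^sS_{\ba,q}J(\bga)+O(A^2Q^2P^{s-1}).\]
Since $A^2\le Q$, integration proves the lemma with
\[\Sigma(Q)=\sum_{q\le Q}\ \sum_{\substack{\ba\bmod q\\ \gcd(q,\ba)=1}}S_{\ba,q}\int_{|\bga|\le Q}J(\bga)\,\mathrm d\bga.\qedhere\]
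\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
Put $\kappa=1/(8R+16)$, so that $\theta\cD\le\kappa/2$, and let
\[P_0=(CA^{2R})^{2/\kappa}\ll A^{96R^2}.\]
For $P\ge P_0$, Lemma \ref{lem:scale} applies to both $P$ and $P^{1/2}$ with the same value $Q=P^\kappa$. The main terms cancel, leaving
\[\nu(P)=\nu(P^{1/2})+O(P^{-1/4}).\]
By iteration, for every $P\ge1$ there is a $P_1\in[1,P_0]$ with $\nu(P)=\nu(P_1)+O(1)$. Chebyshev's estimates supply a prime $p\nmid\Delta$ with
\[\max\{D,P_0^\theta\}<p\ll P_0^\theta+\log|2\Delta|.\]
Lemma \ref{lem:prime} now gives $\nu(P_1)\ll p^{2\cD}$, as required.
\end{proof}

\section{Equations for the fibres}\label{sec:eq}

In this section and the next we assume \eqref{eq:hyp} and that $Y=\PP^1$. Implied constants may depend on $X$ and the norm. We represent $t\in\PP^1(\QQ)$ by a primitive vector $\bt\in\ZZ^2$.

The generic fibre $X_\eta$ is a smooth complete intersection. Let it have codimension $R$ in its span $\PP^{s-1}$, so that $s=n+R$. Let $D$ and $\cD$ be the maximum and the sum of the degrees of its equations, with $D=\cD=0$ if $R=0$. Then $\tau=s-\cD$, and $2R\le\cD\le\lambda$ by \eqref{eq:degs}.

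We begin with the linear spans. The image $E$ of $\cO_{\PP^1}^{m+1}\to\pi_*\cO_X(1)$ is a globally generated bundle of rank $s$. Write $E\cong\bigoplus_{i\le s}\cO(a_i)$ with $a_i\ge0$. Since $h^0(E)\le h^0(\cO_X(1))\le d+n$, we have $a_i\le d$ for all $i$.

The surjection onto $E$ is given by an $(m+1)\times s$ matrix $M(\bt)$ of integral binary forms, whose $i$-th column has degree $a_i$. It has rank $s$ at every geometric point of $\PP^1$, and every point of $X_t$ has the shape $\z=M(\bt)\x$. The columns with $a_i=0$ span a fixed linear space $\Pi\cong\PP^{s_0-1}$. For general $t$ the set $X_t\cap\Pi$ has codimension at most $R$ in $\Pi$. Two such sets are disjoint, so
\begin{equation}\label{eq:s0}
s_0\le2R\le\lambda.
\end{equation}
Choose $s$ rows of $M(\bt)$ forming a matrix $M'(\bt)$ whose determinant is not identically zero. Let $\z'$ be the corresponding part of $\z$. It gives coordinates on the span of $X_\eta$.

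The next proof uses the vanishing method of \cite{BEL}, in the language of multiplier ideals.

\begin{lemma}\label{lem:eq}
Suppose that $R\ge1$. The ideal of $X_\eta\subset\PP^{s-1}$ is generated by $R$ integral forms $G_{i,j}(\bt;\z')$ of bidegree $(Rd,j)$ with the following property. There is a non-zero integral binary form $\Delta$ such that the specialised system is regular over $\QQ$ if $\Delta(\bt)\ne0$, and over $\FF_p$ if $p\nmid\Delta(\bt)$.
\end{lemma}

\begin{proof}
Take $n+1$ rational linear forms in $\z'$ with no common zero on $X_\eta$. They project $X_\eta$ onto a hypersurface of degree at most $e$ in $\PP^n$. Consider its closure in $\PP^1\times\PP^n$. The degree in $\bt$ of the defining equation is the number of points above a general point of $\PP^n$, which is at most $d$ by B\'ezout's theorem on $X$. Substituting the linear forms, we obtain the equation of a cone over $X_\eta$, of bidegree at most $(d,e)$.

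Such cones cut out the smooth variety $X_\eta$ as a scheme, by Mumford \cite[Theorem~1]{Mum}. Projections defined over $\QQ$ suffice, as they are Zariski dense among all projections. The equations therefore generate an ideal sheaf $\mathfrak a$ on $\PP^1\times\PP^{s-1}$ which defines $X_\eta$ on the generic fibre, and for which $\mathfrak a(d,e)$ is globally generated.

Let $\cJ=\cJ(\mathfrak a^R)$ be the multiplier ideal. It equals $\mathfrak a$ wherever $\mathfrak a$ defines a smooth subvariety of codimension $R$, and in particular on the generic fibre. The canonical class of $\PP^1\times\PP^{s-1}$ is $(-2,-s)$, and for $j\ge0$ the class
\[(Rd-1,j)-(-2,-s)-R(d,e)=(1,j+s-Re)\]
is ample. Nadel's vanishing theorem \cite[\S9.4]{Laz} gives $H^1(\cJ(Rd-1,j))=0$.

Let $\mathcal G_j$ be the direct image of $\cJ(0,j)$ on $\PP^1$. By the Leray spectral sequence $H^1(\mathcal G_j(Rd-1))=0$, so $\mathcal G_j(Rd)$ is globally generated. Hence the part of degree $j$ of the ideal of $X_\eta$ is spanned by forms of bidegree $(Rd,j)$. We choose a minimal set of generators from among these forms.

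At a suitable rational point $\bt_0$ the generators specialise to a nonsingular system. By \cite[\S3 and Lemma~3.1]{BHB}, we can add to each form integer multiples of earlier forms times monomials in $\z'$, so that at $\bt_0$ the gradients in each degree are dependent only on a set of dimension at most $R-1$. This preserves both the ideal and the bidegrees. Now the dimension of a family of cones is upper semicontinuous. The points of $\PP^1_\ZZ$ at which the system is not regular thus form a proper closed subset, and some non-zero integral binary form $\Delta$ vanishes on it.
\end{proof}

\section{Proof of Theorem \ref{thm:count}}\label{sec:count}

We may assume that $Y=\PP^1$, as explained at the end of Section \ref{sec:WA}. By \eqref{eq:s0} we have $N(\Pi,B)\ll B^\lambda=o(B^\tau)$, so points of $\Pi$ may be ignored. Put $N_t(B)=N(X_t\setminus\Pi,B)$.

Fix $t\in U(\QQ)$. The fibre $X_t$ satisfies \eqref{eq:BHB}, and the formula of \cite[Theorem~1.1]{BHB} holds for an arbitrary norm. We apply it to the lattice of integer vectors in the span of $X_t$ and obtain
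\begin{equation}\label{eq:fibre}
\lim_{B\to\infty}B^{-\tau}N_t(B)=c_t.
\end{equation}
Here $c_t>0$ precisely when $X_t(\QQ)\ne\emptyset$. We shall prove that
\begin{equation}\label{eq:dom}
N_t(B)\ll|\bt|^{-3}B^\tau
\end{equation}
uniformly in $B$ and $t$, apart from finitely many $t$. Since $\sum_t|\bt|^{-3}$ converges, the asymptotic formula then follows from \eqref{eq:fibre} by dominated convergence. Positivity of the constant follows from Theorem \ref{thm:HP}.

The maximal minors of $M(\bt)$ have no common zero on $\PP^1$. For primitive $\bt$ their highest common factor therefore divides a fixed positive integer $\delta$. So if $\z\in\ZZ^{m+1}$ represents a point of $X_t$, then $\delta\z=M(\bt)\x$ with $\x\in\ZZ^s$.

The real matrix $M(\bt/|\bt|)$ has rank $s$ and varies in a compact set. It follows that, for a constant $C_0$,
\[|x_i|\le C_0B|\bt|^{-a_i},\qquad(1\le i\le s),\]
whenever $\z$ has norm at most $B$. Put $P=C_0B/|\bt|$. If $P<1$ then $x_i=0$ whenever $a_i\ge1$, so the point lies on $\Pi$ and $N_t(B)=0$. If $P\ge1$ then $\x$ lies in one of $O(|\bt|^{s_0})$ cubes $P(\bxi+[0,1)^s)$ with $|\bxi|\ll|\bt|$.

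When $R=0$ we have $s_0=0$ and $\tau=s$, and \eqref{eq:dom} is immediate. Suppose that $R\ge1$, so that $\lambda\ge2$. Discard the finitely many $t$ at which $\Delta(\bt)\det M'(\bt)$ vanishes. The vector $\x$ is a zero of the forms $G_{i,j}(\bt;M'(\bt)\x)$. This system is regular over $\QQ$, and modulo every prime not dividing $\Delta(\bt)\det M'(\bt)$. In Proposition \ref{prop:uniform} we may take
\[A\ll|\bt|^{(R+D)d}\le|\bt|^{3\lambda^2n/2}.\]
Moreover $\theta\le3\lambda2^\lambda/n$, and so our assumption $n\ge256\lambda^62^\lambda$ ensures that $\theta\cD\le1/(16R+32)$. The exponent of $A$ in the proposition is
\[192R^2\cD\theta\le144\lambda^42^\lambda/n.\]
The factors of $n$ cancel. Absorbing the logarithm into a factor $|\bt|$, we find that
\[N_t(B)\ll|\bt|^{s_0+216\lambda^62^\lambda+1}\Big(\frac B{|\bt|}\Big)^{\tau}.\]
Since $s_0\le\lambda$ and $\tau\ge n-\lambda$, this gives \eqref{eq:dom} and completes the proof.

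\medskip

To compare with \cite{BT}, write $K_X+\tau H=\pi^*\cO(\beta)$. If $\beta\le0$, then $X$ would be Fano with all its extremal rays spanned by lines of anticanonical degree at least $\tau$. The proof of Lemma \ref{lem:ray} would then give Picard rank one, which is impossible. So $\beta>0$. Hence $\tau$ is the least number for which $K_X+\tau H$ is pseudo-effective, and $\pi$ is the associated fibration, as their prediction requires.

\section{Proof of Theorem \ref{thm:fail}}\label{sec:fail}

Over $\overline\QQ$ our examples are the classical elliptic scrolls of degree $2n+1$ in $\PP^{2n}$. The task is to find rational models with the right local behaviour.

Let $C$ be the curve $3x^3+4y^3+5z^3=0$. Selmer \cite{Sel} showed that it has points over every $\QQ_v$ but none over $\QQ$. As $n\equiv1\pmod3$, the line bundle $\mathcal L=\cO_C((2n+1)/3)$ is defined over $\QQ$ and has degree $2n+1$.

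Since $n$ and $2n+1$ are coprime, Atiyah's classification \cite{Ati} gives a stable bundle $\mathcal V$ on $C_{\overline\QQ}$ of rank $n$ and determinant $\mathcal L$. It is unique up to isomorphism, and its only automorphisms are scalars. For any points $P,P'$, possibly equal, $\mathcal V(-P-P')$ is stable of degree $1$ and so has no first cohomology. Hence $\cO(1)$ is very ample on $\PP(\mathcal V)$. By Riemann--Roch $h^0(\mathcal V)=2n+1$. We obtain a smooth variety
\[\PP(\mathcal V)\subset\PP(H^0(\mathcal V))\cong\PP^{2n}\]
of dimension $n$ and degree $\deg(\mathcal V)=2n+1$.

Each Galois conjugate of $\mathcal V$ is isomorphic to $\mathcal V$, by an isomorphism which is unique up to scalars. The induced maps on $\PP(\mathcal V)$ and $\PP(H^0(\mathcal V))$ are therefore canonical, and form a descent datum. We get a Severi--Brauer variety $V$ of dimension $2n$ over $\QQ$, a smooth geometrically integral subvariety $X\subset V$, and a morphism $X\to C$.

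For any place $v$ choose a point of $C(\QQ_v)$. The fibre of $X$ above it is a twisted linear subvariety of $V_{\QQ_v}$ of dimension $n-1$. It has the same Brauer class as $V_{\QQ_v}$, by \cite[\S5.3]{GS}. This class is killed by both $n$ and $2n+1$, so it is trivial. The fibre is thus $\PP^{n-1}$, and $X(\QQ_v)\ne\emptyset$.

The same argument shows that $V$ is split at every place. So $V\cong\PP^{2n}$ over $\QQ$, by the Albert--Brauer--Hasse--Noether theorem. Finally $X(\QQ)$ is empty because $C(\QQ)$ is empty. This proves Theorem \ref{thm:fail}.

\end{document}
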